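\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{mathpazo,amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{Example}{Example}
\newenvironment{example}{\begin{Example}}{\hfill$\diamondsuit$\end{Example}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Mechanisms for Bounded Reasoners:\\ Finite Depth Collapses to Depth One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\textbf{Abstract.} In a strategically simple mechanism, an agent can find her optimal strategy from her own preferences and her first-order belief about the preferences of others. Does a designer gain anything if agents can also form second-order, third-order, or $k$-th-order beliefs? We show that she does not. With private values, unrestricted beliefs, and open domains of utility functions, every convex-valued social choice correspondence with a closed graph that can be implemented using finitely many orders of belief can be implemented using only the first. The result covers any number of agents, infinite message spaces, lotteries, and mixed strategies. With finitely many alternatives, the implementing rule can be taken to be a \emph{random local dictatorship}. For finite mechanisms and pure strategies, convexity is unnecessary and the mechanism need not be changed. The result is sharp in three respects: depth one achieves more than dominant strategies, unbounded depth achieves more than depth one, and if agents are known not to care about some dimensions of the outcome, then every additional order can matter.
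\end{quote}

\begin{flushright}
\begin{minipage}{0.6\textwidth}\small
``And there are some, I believe, who practise the fourth, fifth and higher degrees.''\\[0.5ex]
J.\,M. Keynes, \emph{The General Theory} (1936), Chapter 12.
\end{minipage}
\end{flushright}

\section{Introduction}

Mechanisms differ in how much reasoning they ask of their participants. A dominant-strategy mechanism asks for none, but achieves little on rich domains \citep{gibbard73,satterthwaite75}. A general Bayesian mechanism achieves more, but optimal play may depend on an agent's entire hierarchy of beliefs. \citet{borgersli19} propose a middle ground. They call a mechanism \emph{strategically simple} if first-order beliefs about preferences, together with certainty that others avoid dominated strategies, determine an optimal strategy. Among finite deterministic mechanisms on rich domains, they characterize these as \emph{local dictatorships}.

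Their analysis leaves open what lies between the first order and infinitely many. Many experimental subjects reason for two or three steps \citep{crawford13,kneeland15}, so a designer might reasonably rely on second- or third-order beliefs. One might then expect an increasing sequence of implementable goals, one class for each order.

We show that on rich domains this sequence stops at its first term. Say that a mechanism has a \emph{solution of depth $k$} if there are strategies that depend only on an agent's utility function and her first $k$ orders of belief, and that form an equilibrium on every finite type space. This requirement is permissive: strategies may be mixed or dominated, and the mechanism may have other equilibria. We obtain three results.
\begin{itemize}
\item \emph{General mechanisms.} On open utility domains, a closed and convex-valued goal that is implementable at some finite depth is implementable at depth one. Moreover, the agents' beliefs can be made to enter the outcome additively. With finitely many alternatives, this means that the reported utilities determine a lottery over agents, and only the belief of the selected agent is consulted (Theorem~\ref{thm:main}).
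\item \emph{Finite mechanisms.} If a finite mechanism implements a closed goal with a pure solution of finite depth, then the same mechanism implements it with a pure solution of depth one. If the mechanism is deterministic, at most one agent's belief matters at each utility profile (Theorem~\ref{thm:finite}).
\item \emph{Limits.} Depth zero, depth one, and unbounded depth are all different (Proposition~\ref{prop:rights}). Without openness of the domains, depth $k$ differs from depth $k-1$ for every $k\ge1$ (Proposition~\ref{prop:strict}).
\end{itemize}

The logic of the collapse is as follows. If Ann uses only $k$ orders of belief, she cannot respond to Bob's $k$-th-order belief. Changes in that belief must therefore leave unchanged her payoff comparisons between the messages she sends under different beliefs. On an open domain, this statement about payoffs becomes a statement about outcomes, and the statement about outcomes is symmetric between the two agents. It follows that Bob's comparison between the messages concerned depends on Ann only through her utility function. His first-order belief settles that comparison, so for $k\ge2$ his $k$-th order serves only to break ties.

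This reasoning is not valid for an arbitrary given mechanism. The mechanism can do anything at reports to which an agent assigns probability zero. It can also place her points of indifference exactly at the utilities that others attribute to her, as happens when a seller posts a price equal to a possible value of the buyer. The main step of the proof removes both difficulties. We perturb beliefs and utilities in a way that respects every finite order of belief, average over the perturbation, and pass to a limit.

Section~\ref{sec:primitives} describes the environment, and Section~\ref{sec:depth} defines depth. Sections~\ref{sec:collapse}, \ref{sec:finite}, and~\ref{sec:limits} contain the three results in turn.

\subsection{Related Literature and Contributions}

The closest work is \citet{borgersli19}. Local dictatorship is their notion, and the idea of deriving it from the invariance of payoff differences is theirs as well. They study first-order beliefs in finite deterministic mechanisms. We treat all finite orders and arbitrary mechanisms, and we prove that the higher orders can be removed. They characterize mechanisms in terms of all undominated strategies, whereas our statements concern implementable goals and the strategies used to implement them.

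Our implementation requirement comes from robust mechanism design. \citet{bergemannmorris05} show that implementation on all type spaces is equivalent to ex post implementation in separable environments, which include single-valued goals, and that the equivalence can fail otherwise. With private values, ex post implementation is depth zero. Our results describe which part of the gap can be reached with finitely many orders of belief.

A different literature bounds the number of steps of reasoning about rationality \citep{saran16,declippel19,kneeland22}. In its level-$k$ versions, an agent best responds to opponents whom she takes to be less sophisticated than herself. Here each agent responds optimally to the strategies that others actually use, and depth measures how much of her hierarchy she needs in order to do so.

Finally, \citet{rubinstein89} and \citet{weinsteinyildiz07} show how behavior can depend on arbitrarily high orders of belief. The chain of types in Section~\ref{sec:limits} is a construction in that tradition. Claims~\ref{cl:flat} and~\ref{cl:grid} below are elementary forms of the monotonicity and envelope arguments familiar from \citet{rochet87}.

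\section{The Primitive Object: A Social Choice Problem}\label{sec:primitives}

\subsection{Notation}
For a set $Y$, let $\Delta(Y)$ be the set of probability measures on $Y$ with \emph{finite support}, and let $\one_y$ be the point mass at $y$. The image of $\beta\in\Delta(Y)$ under a map $f$ is $f_*\beta$. Maps defined agent by agent are applied to profiles coordinatewise. Norms are Euclidean, and $e_c$ is the $c$-th unit vector.

\subsection{The Environment}
There are $n\ge2$ agents. The set of outcomes is a nonempty compact convex set $X\subseteq\R^d$, and we put $M:=\max_{x\in X}\|x\|$. Agent $i$ knows her utility vector $u_i\in U_i\subseteq\R^d$, and her payoff from $x$ is $u_i\cdot x$. Unless stated otherwise, each $U_i$ is nonempty and \emph{open}. Let $U:=\prod_iU_i$.

A \emph{goal} is a nonempty-valued correspondence $F:U\rightrightarrows X$ whose graph is closed in $U\times X$. It is \emph{convex} if each $F(u)$ is convex.

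\begin{example}
Let $A$ be a finite set of alternatives and $X=\Delta(A)\subseteq\R^A$. Let $U_i$ consist of all utility functions representing a ranking from some given set of strict rankings. If $A(u)\subseteq A$ is a nonempty set of acceptable alternatives that depends only on the rankings, then $F(u)=\Delta(A(u))$ is a convex goal.
\end{example}

\subsection{Hierarchies of Beliefs}
We use the finite-support version of the hierarchies of \citet{mertenszamir85}. Set
\[
T_i^0:=U_i,\qquad T_i^{\ell+1}:=U_i\times\Delta(T_{-i}^\ell),\qquad T^\ell:=\textstyle\prod_iT_i^\ell .
\]
We write $u(t)$ for the utility component of $t$. The truncation $\tau:T_i^{\ell+1}\to T_i^\ell$ is given by $\tau(v,\beta)=v$ for $\ell=0$ and by $\tau(v,\beta)=(v,\tau_*\beta)$ for $\ell\ge1$.

A \emph{finite type space} $Z$ consists of nonempty finite sets $Z_i$, where each $z_i\in Z_i$ has a utility $u(z_i)\in U_i$ and a belief $b(z_i)\in\Delta(Z_{-i})$. No common prior is assumed. Its hierarchies are
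\[
h^0(z_i):=u(z_i),\qquad h^{\ell+1}(z_i):=\big(u(z_i),\,h^\ell_*b(z_i)\big).
\]
They satisfy $\tau\circ h^{\ell+1}=h^\ell$.

\begin{remark}\label{rem:realize}
Any finitely many elements of the sets $T_i^\ell$ are hierarchies of types in a single finite type space. In particular, $\tau$ is onto.
\end{remark}

For order zero, take types with the required utilities and arbitrary beliefs. For order $\ell+1$, first realize the finitely many hierarchies of order $\ell$ that occur in the supports, and then add types with the required beliefs. Adding types does not change existing hierarchies.

\section{Mechanisms of Finite Depth}\label{sec:depth}

A \emph{mechanism} consists of measurable message spaces $S_i$ and a measurable outcome function $\gamma:\prod_iS_i\to X$, extended to mixed messages by taking expectations. A \emph{solution of depth $k$} assigns a mixed message $\sigma_i(t_i)$ to each $t_i\in T_i^k$, in such a way that $z_i\mapsto\sigma_i(h^k(z_i))$ is an interim Bayesian equilibrium on every finite type space. It \emph{implements} $F$ if $\gamma(\sigma(t))\in F(u(t))$ for every $t\in T^k$.

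By Remark~\ref{rem:realize}, the map $g=\gamma\circ\sigma:T^k\to X$ then has the following two properties.
\begin{itemize}
\item[(G)] $g(t)\in F(u(t))$ for every $t\in T^k$.
\item[(IC)] For every $i$, every $(v,\beta)\in T_i^{k+1}$, and every $r\in T_i^k$,
\[
\sum_{x\in T_{-i}^k}\beta(x)\,v\cdot\big[g(\tau(v,\beta),x)-g(r,x)\big]\ge0 .
\]
\end{itemize}
We call such a map a \emph{rule of depth $k$ for $F$}. Conversely, a rule is itself a direct mechanism in which truthful reporting is a pure solution. No measurability is needed for this, since all the expectations involved are finite sums. We therefore say that $F$ is \emph{implementable at depth $k$} if it has a rule of depth $k$.

A rule of depth zero is a dominant-strategy rule. Composing with $\tau$ turns a rule of depth $k$ into one of depth $k+1$.

\begin{remark}[Strategic simplicity of order $k$]\label{rem:simple}
Suppose that some procedure assigns to each $t_j\in T_j^{k-1}$ a set of messages $C_j(t_j)$. Suppose also that each $t_i\in T_i^k$ has a message in $C_i(\tau t_i)$ that is optimal against every conjecture compatible with her belief and with the sets $C_j$. Then these messages form a solution of depth $k$.
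\end{remark}

Indeed, the selected messages lie in the sets $C_j$, so any conjecture that they induce is compatible. For $k=1$ and $C_j$ the undominated messages, the hypothesis is strategic simplicity with unrestricted beliefs. For larger $k$, one may take the messages that survive $k-1$ further rounds of interim elimination.

\section{The Collapse to Depth One}\label{sec:collapse}

The proof turns on the following property of a rule of depth $k\ge1$. It says that there is \emph{no interaction} between an agent's beliefs and the highest order of the others' beliefs.
\begin{itemize}
\item[(NI)] For every $i$, all $t_i,t_i'\in T_i^k$ with $u(t_i)=u(t_i')$, and all $x,x'\in T_{-i}^k$ with $\tau x=\tau x'$,
\[
g(t_i,x)-g(t_i,x')=g(t_i',x)-g(t_i',x').
\]
\end{itemize}
This is an equality of vectors in $\R^d$, and not merely of agent $i$'s payoffs. We first show that it makes the highest order dispensable.

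\begin{proposition}[Descent]\label{prop:descent}
Let $k\ge2$, and let $g$ be a rule of depth $k$ for $F$ that satisfies \textup{(NI)}. For each $j$, choose $\iota:T_j^{k-1}\to T_j^k$ such that $\tau\circ\iota$ is the identity. Then $g\circ\iota$ is a rule of depth $k-1$ for $F$.
\end{proposition}

\begin{proof}
Condition (G) is inherited, because $\iota$ preserves utilities. To check (IC), fix an agent $j$ and $a=(v,\beta)\in T_j^k$, and write $a':=\iota(\tau a)=(v,\beta')$. We must show that, for utility $v$, the report $a'$ is optimal against the distribution of reports $\iota_*\beta$.

For $x\in T_{-j}^k$, put $f(x):=v\cdot[g(a,x)-g(a',x)]$. Consider any agent $i\ne j$. Since $\tau a=\tau a'$, condition (NI) for $i$ says that $f(x)$ is unchanged when $x_i$ is replaced by another element of $T_i^k$ with the same utility. Replacing one coordinate at a time, we see that $f(x)$ depends only on $u(x)$.

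The hierarchies $(v,\iota_*\beta)$ and $(v,\iota_*\beta')$ in $T_j^{k+1}$ have truncations $a$ and $a'$. Hence (IC) gives
\[
\E_{\iota_*\beta}[f]\ \ge\ 0\ \ge\ \E_{\iota_*\beta'}[f].
\]
Because $k\ge2$ and $\tau a=\tau a'$, the beliefs $\beta$ and $\beta'$ have the same marginal on $U_{-j}$. The two expectations are therefore equal, and both vanish. Thus $a'$ earns the same payoff against $\iota_*\beta$ as $a$, which is optimal.
\end{proof}

It remains to obtain (NI). We use two observations. The first concerns a decision maker whose choice ignores how probability is divided between two states.

\begin{claim}\label{cl:flat}
Let $Y$ be finite, let $W\subseteq\R^Y$, and let $y\ne y'$ be elements of $Y$. Suppose that $w(p)$ maximizes $p\cdot w$ over $W$ for every $p\in\Delta(Y)$, and that $w(p)$ does not change when probability is moved between $y$ and $y'$. Then $w(p)_y-w(p)_{y'}$ is the same for all $p$ with full support.
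\end{claim}

\begin{proof}
Let $p$ and $q$ have full support, let $\kappa>0$ be the smallest of their coordinates, and put $e:=\one_y-\one_{y'}$. For an integer $L\ge1$, set $p_j:=q+\frac jL(p-q)$ and $w_j:=w(p_j)$. The vector $w_j$ is optimal at both beliefs $p_j\pm\kappa e$, and $w_{j-1}$ is optimal at $p_{j-1}$. Adding the optimality inequalities gives $(p_j\pm\kappa e-p_{j-1})\cdot(w_j-w_{j-1})\ge0$. Therefore
\[
\kappa\,|e\cdot(w_j-w_{j-1})|\le\tfrac1L\,(p-q)\cdot(w_j-w_{j-1}).
\]
Summing over $j=1,\dots,L$ yields
\[
\kappa\,|e\cdot(w(p)-w(q))|\le\tfrac1L\,(p-q)\cdot(w(p)-w(q)).
\]
Now let $L\to\infty$.
\end{proof}

The second observation recovers average outcomes from payoffs, regardless of how ties are broken.

\begin{claim}\label{cl:grid}
Let $\rho>0$, let $N\ge1$ be an integer, and let $\xi$ be uniform on $\{0,\rho,\dots,(N-1)\rho\}^d$. Let $o:v_0+[0,N\rho]^d\to X$ satisfy $v\cdot o(v)\ge v\cdot o(v')$ for all $v,v'$, and put $V(v):=v\cdot o(v)$. Then, for every coordinate $c$,
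\[
\Big|\,\E\,o_c(v_0+\xi)-\E\,\frac{V(v_0+\xi+\rho e_c)-V(v_0+\xi)}{\rho}\,\Big|\le\frac{2M}{N}.
\]
\end{claim}

\begin{proof}
Optimality at $v$ and at $v+\rho e_c$ gives
\[
o_c(v)\le\frac{V(v+\rho e_c)-V(v)}{\rho}\le o_c(v+\rho e_c).
\]
Along each grid line in direction $c$, the $N$ differences between the outer terms telescope to at most $2M$.
\end{proof}

\begin{proposition}[Regularization]\label{prop:regular}
Let $F$ be a convex goal and $k\ge1$. If $F$ has a rule of depth $k$, then it has one that satisfies \textup{(NI)}.
\end{proposition}

\begin{proof}
Let $g$ be a rule of depth $k$. We construct approximate rules on finite type spaces and then take a limit.

\medskip\noindent\textbf{Step 1 (Perturbation).}
Fix a finite type space $Z$, an integer $N\ge1$, and $\varepsilon\in(0,1)$ so small that $u(z_i)+[0,\varepsilon]^d\subseteq U_i$ for every type $z_i$. Put $\rho:=\varepsilon/N$ and $\Xi:=\{0,\rho,\dots,(N-1)\rho\}^d$. Let $b^\varepsilon(z_i)$ be the mixture that puts weight $1-\varepsilon$ on $b(z_i)$ and weight $\varepsilon$ on the uniform distribution over $Z_{-i}$.

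Form a new type space with type sets $Z_i\times\Xi$. Type $(z_i,\xi_i)$ has utility $u(z_i)+\xi_i$. She believes that $z_{-i}$ is drawn from $b^\varepsilon(z_i)$ and that, independently, $\xi_{-i}$ is uniform on $\Xi^{n-1}$. Write $\hat h^\ell$ for the hierarchies of this space. Then
\begin{equation}\label{eq:respect}
h^\ell(z_i)=h^\ell(z_i')\quad\Longrightarrow\quad\hat h^\ell(z_i,\xi_i)=\hat h^\ell(z_i',\xi_i)\ \text{ for all }\xi_i .
\end{equation}
This is clear for $\ell=0$. If it holds for $\ell$, then $\hat h^\ell(z_{-i},\xi_{-i})$ is a function of $h^\ell(z_{-i})$ and $\xi_{-i}$. Its distribution under the belief of $(z_i,\xi_i)$ is therefore determined by $h^\ell_*b(z_i)$, which proves \eqref{eq:respect} for $\ell+1$.

With $\xi$ uniform on $\Xi^n$, define
\[
\bar g(z):=\E\,g\big(\hat h^k(z,\xi)\big).
\]
By \eqref{eq:respect}, $\bar g(z)$ depends only on $h^k(z)$.

For $r\in T_i^k$ and $y\in Z_{-i}$, let $G(r,y):=\E\,g(r,\hat h^k(y,\xi_{-i}))$, and extend $G(r,\cdot)$ linearly to $\Delta(Z_{-i})$. For $v\in U_i$ and $p\in\Delta(Z_{-i})$, let $r(v,p)\in T_i^k$ consist of the utility $v$ and the distribution of $\hat h^{k-1}(y,\xi_{-i})$, where $y$ is drawn from $p$ and $\xi_{-i}$ is independent and uniform. Thus $\hat h^k(z_i,\xi_i)=r(u(z_i)+\xi_i,b^\varepsilon(z_i))$. By (IC),
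\begin{equation}\label{eq:opt}
r(v,p)\ \text{ maximizes }\ v\cdot G(r,p)\ \text{ over }r\in T_i^k .
\end{equation}

\medskip\noindent\textbf{Step 2 (The goal and the incentives).}
Fix $\delta>0$. Since $F$ has a closed graph and $X$ is compact, for small $\varepsilon$ every point of every set $F(u(z)+\xi)$ with $\xi\in([0,\varepsilon]^d)^n$ lies within $\delta$ of $F(u(z))$. Since $F(u(z))$ is convex, so does the average $\bar g(z)$.

Next, fix $z_i,z_i'\in Z_i$. By \eqref{eq:opt}, for each $\xi_i$,
\[
(u(z_i)+\xi_i)\cdot\Big[G\big(\hat h^k(z_i,\xi_i),b^\varepsilon(z_i)\big)-G\big(\hat h^k(z_i',\xi_i),b^\varepsilon(z_i)\big)\Big]\ge0 .
\]
The bracket has norm at most $2M$. It moves by at most $4M\varepsilon$ when $b^\varepsilon(z_i)$ is replaced by $b(z_i)$. Averaging over $\xi_i$, we obtain
\[
\sum_yb(z_i)(y)\;u(z_i)\cdot\big[\bar g(z_i,y)-\bar g(z_i',y)\big]\ \ge\ -2M\varepsilon\big(\sqrt d+2\|u(z_i)\|\big).
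\]
Fix $\varepsilon$ so small that all these bounds are at least $-\delta$. This choice does not depend on $N$.

\medskip\noindent\textbf{Step 3 (No interaction).}
Fix $i$ and distinct $y,y'\in Z_{-i}$ with $h^{k-1}(y)=h^{k-1}(y')$. By \eqref{eq:respect}, the report $r(v,p)$ does not change when probability is moved between $y$ and $y'$. Hence, by \eqref{eq:opt} and Claim~\ref{cl:flat}, the number
\begin{equation}\label{eq:D}
D(v):=v\cdot\big[G(r(v,p),y)-G(r(v,p),y')\big]
\end{equation}
is the same for all $p$ with full support.

Take any $z_i\in Z_i$, and put
\[
v_0:=u(z_i),\qquad p:=b^\varepsilon(z_i),\qquad\kappa:=\varepsilon/|Z_{-i}|,\qquad p':=p+\kappa(\one_y-\one_{y'}).
\]
Then $p'$ is a probability measure, and $r(v,p')=r(v,p)$ for all $v$. By \eqref{eq:opt}, Claim~\ref{cl:grid} applies both to $o(v):=G(r(v,p),p)$ and to $o'(v):=G(r(v,p),p')$. These maps satisfy
\[
v\cdot[o'(v)-o(v)]=\kappa D(v),\qquad
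\E\,[o'-o](v_0+\xi_i)=\kappa\,[\bar g(z_i,y)-\bar g(z_i,y')].
\]
Subtracting the two estimates of Claim~\ref{cl:grid} and dividing by $\kappa$ gives, for every coordinate $c$,
\[
\Big|\,\bar g_c(z_i,y)-\bar g_c(z_i,y')-\E\,\frac{D(v_0+\xi_i+\rho e_c)-D(v_0+\xi_i)}{\rho}\,\Big|\le\frac{4M}{\kappa N}.
\]
The expectation depends on $z_i$ only through $u(z_i)$. Consequently, whenever $u(z_i)=u(z_i')$, every coordinate of
\[
\bar g(z_i,y)-\bar g(z_i,y')-\bar g(z_i',y)+\bar g(z_i',y')
\]
is at most $8M/(\kappa N)$ in absolute value. Choose $N$ so large that this is at most $\delta$ for every agent.

\medskip\noindent\textbf{Step 4 (Limit).}
The space $X^{T^k}$ of all maps from $T^k$ to $X$ is compact in the product topology. Each instance of (G), (IC), or (NI) involves finitely many values of the map. For each $\delta>0$, the maps that satisfy a given instance up to an error of $\delta$ form a closed set.

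Consider finitely many of these closed sets, and let $\delta$ be their smallest tolerance. By Remark~\ref{rem:realize}, some finite type space $Z$ realizes all hierarchies that occur in them. Steps 1--3 define a map on $h^k(Z)$, and any extension of it to $T^k$ lies in all the sets considered. By compactness, one map lies in all the closed sets. It satisfies (G), (IC), and (NI) exactly.
\end{proof}

We can now state the main result. We write an element of $T^1$ as $(u,\beta)$, where $\beta_i\in\Delta(U_{-i})$.

\begin{theorem}\label{thm:main}
For a convex goal $F$, the following are equivalent.
\begin{enumerate}
\item[(a)] $F$ is implementable at some finite depth.
\item[(b)] $F$ is implementable at depth one.
\item[(c)] $F$ has a rule of depth one of the form $g(u,\beta)=g_0(u)+\sum_ig_i(u,\beta_i)$.
\end{enumerate}
If $X=\Delta(A)$ for a finite set $A$, the rule in \textup{(c)} is a random local dictatorship: there are $\lambda(u)\in\Delta(\{1,\dots,n\})$ and $q_i(u,\beta_i)\in\Delta(A)$ such that
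\[
g(u,\beta)=\sum_i\lambda_i(u)\,q_i(u,\beta_i).
\]
\end{theorem}

Thus, a designer who can rely on a fixed number of orders of belief may as well ask each agent only for a utility function and a belief about the others' utility functions. She also never needs to let the effect of one agent's belief depend on the belief of another.

\begin{proof}
Clearly (c) implies (b), and (b) implies (a). Assume (a), with depth $k\ge1$. Applying Propositions~\ref{prop:regular} and~\ref{prop:descent} alternately, and ending with Proposition~\ref{prop:regular}, we obtain a rule $g$ of depth one that satisfies (NI).

Fix $u$ and a reference profile of beliefs $\beta^0$. For $k=1$, condition (NI) says that the effect of changing $\beta_i^0$ to $\beta_i$ does not depend on $\beta_{-i}$. Changing the beliefs one at a time gives (c), with
\[
g_0(u):=g(u,\beta^0),\qquad g_i(u,\beta_i):=g(u,\beta_i,\beta^0_{-i})-g(u,\beta^0).
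\]

Now let $X=\Delta(A)$. Let $\mu_i\in\R^A$ be the coordinatewise infimum of $g_i(u,\beta_i)$ over $\beta_i$. Then $\mu:=g_0(u)+\sum_i\mu_i$ is the coordinatewise infimum of $g(u,\cdot)$, so $\mu\ge0$. The vectors
\[
\psi_i(\beta_i):=g_i(u,\beta_i)-\mu_i+\mu/n
\]
are nonnegative and add up to $g(u,\beta)$. The coordinates of $g_i(u,\beta_i)$ sum to zero, so the total mass $\lambda_i(u)$ of $\psi_i(\beta_i)$ does not depend on $\beta_i$. Put $q_i(u,\beta_i):=\psi_i(\beta_i)/\lambda_i(u)$ if $\lambda_i(u)>0$, and choose it arbitrarily otherwise.
\end{proof}

\subsection{Robustness}
Allowing small errors often enlarges what a designer can do \citep{abreumatsushima92}, although the mechanisms involved may demand many steps of reasoning \citep{glazerrosenthal92}. In our setting, small errors do not help as long as the depth stays bounded.

\begin{corollary}\label{cor:approx}
Let $F$ be a convex goal and fix $k$. Suppose there is a sequence of maps $g^m:T^k\to X$ along which the violation of each instance of \textup{(G)} and \textup{(IC)} tends to zero. Then $F$ is exactly implementable at depth one.
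\end{corollary}

\begin{proof}
Any cluster point of the sequence in the compact space $X^{T^k}$ satisfies (G) and (IC). Apply Theorem~\ref{thm:main}.
\end{proof}

Nor does it help to disregard profiles that some agent considers impossible. The proof of Proposition~\ref{prop:regular} uses (G) only at profiles of the perturbed type space, in which every belief has full support. Theorem~\ref{thm:main} therefore remains true if, in (a), the goal is imposed only on finite type spaces with full-support beliefs.

\section{Finite Mechanisms}\label{sec:finite}

The averaging in Proposition~\ref{prop:regular} may introduce lotteries that the original mechanism did not use. For finite mechanisms it can be avoided. Call a mechanism \emph{deterministic} if $X=\Delta(A)$ and every message profile yields a point mass.

\begin{theorem}\label{thm:finite}
Let $F$ be any goal. Suppose that a mechanism with finite message sets has a pure solution of finite depth that implements $F$. Then the same mechanism has a pure solution of depth one that implements $F$. If the mechanism is deterministic, this solution can be chosen so that, at each utility profile, the outcome depends on the belief of at most one agent.
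\end{theorem}

Together with Remark~\ref{rem:simple}, this answers our question within the class of mechanisms studied by \citet{borgersli19}.

\begin{proof}
Let $\sigma$ be a pure solution of depth $k\ge1$ that implements $F$, and put $g:=\gamma\circ\sigma$. We first show that there is such a solution whose rule satisfies (NI).

Repeat the proof of Proposition~\ref{prop:regular} with a one-point set $\Xi=\{\xi^*\}$. Choose $\xi^*\in[0,\varepsilon]^d$ so that no vector $u(z_i)+\xi^*$ is orthogonal to a nonzero vector of the form
\begin{equation}\label{eq:four}
\gamma(s^1)-\gamma(s^2)-\gamma(s^3)+\gamma(s^4),
\end{equation}
where $s^1,\dots,s^4$ are message profiles. This excludes only finitely many hyperplanes. Now $\bar g=\gamma\circ\bar\sigma$, where the pure message $\bar\sigma_i(z_i):=\sigma_i(\hat h^k(z_i,\xi^*))$ depends only on $h^k(z_i)$.

Since nothing is averaged, Step 2 does not need convexity of $F$. Its incentive estimate holds for a deviation to any message in $S_i$. In Step 3, let $u(z_i)=u(z_i')$. By \eqref{eq:D}, the vector
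\[
\bar g(z_i,y)-\bar g(z_i,y')-\bar g(z_i',y)+\bar g(z_i',y')
\]
is orthogonal to $u(z_i)+\xi^*$. It has the form \eqref{eq:four}, so it is zero. Finally, carry out Step 4 in the compact space $\prod_iS_i^{T_i^k}$ of pure strategy profiles, with one incentive constraint for each element of $T_i^{k+1}$ and each message. This yields the desired solution.

If $k\ge2$, compose this solution with $\iota$. The proof of Proposition~\ref{prop:descent} shows that each new message earns the same payoff as a message that is optimal in $S_i$. We thus have a pure solution of depth $k-1$ in the same mechanism. Repeating both steps leads to a pure solution of depth one whose rule satisfies (NI), and is therefore additive as in Theorem~\ref{thm:main}(c).

Suppose the mechanism is deterministic. Fix $u$, and let $\one_a$ be the outcome at the reference beliefs. If two agents could each change it by changing only their own belief, say to $\one_b$ and $\one_c$ with $b,c\ne a$, then the joint change would give $\one_b+\one_c-\one_a$. This is not a lottery. Hence at most one of the functions $g_i(u,\cdot)$ is nonzero.
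\end{proof}

\section{The Limits of the Collapse}\label{sec:limits}

We use one family of problems to show that the classes left by Theorem~\ref{thm:main} are distinct and that openness cannot be dropped. It is based on the examples of individual rights in \citet{gibbard74} and \citet{gaertner92}.

\begin{example}[Personal choices]\label{ex:rights}
There are two agents and signs $s_0,\dots,s_K\in\{-1,1\}$, where $K\ge1$. The signs with odd indices belong to agent~1, and those with even indices belong to agent~2. An outcome is the vector of moments
\[
m_\ell=\E\,s_\ell\quad(0\le\ell\le K),\qquad c_\ell=\E\,s_\ell s_{\ell-1}\quad(1\le\ell\le K)
\]
of a lottery over sign profiles. We write utilities as linear functions of these moments.

The goal $F$ respects unconditional preferences. If the owner of $s_\ell$ strictly prefers $s_\ell=\theta$ to $s_\ell=-\theta$ whatever the other signs are, then $F$ requires $m_\ell=\theta$. It imposes nothing else. Its values are nonempty and convex, and its graph is closed because the premise is an open condition.

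In the \emph{natural mechanism}, each agent simply picks her own signs. Every equilibrium of this mechanism, on every finite type space, meets the goal.
\end{example}

Fix a rule $g$ of depth $k$ for this goal. Let $t$ be a type, in some finite type space, of the owner of $s_a$. We say that $t$ \emph{fixes $s_a$ at $\theta\in\{-1,1\}$ up to $\delta$} if her truthful report yields $\theta m_a\ge1-\delta$ against every report of the other agent. A type with utility $\theta m_a$ does so with $\delta=0$. Two types \emph{agree to order $\ell$} if they have the same hierarchy $h^\ell$. By convention, any two types of an agent agree to order $-1$.

\begin{claim}\label{cl:lock}
Let $s_a$ and $s_b$ be adjacent signs, owned by $i$ and $j$, and write $c=\E\,s_as_b$. Let $\eta>0$. Suppose that $U_i$ contains $c$ and $\pm m_a$, and that $U_j$ contains $\pm(m_a-\eta m_b)$. For $\theta\in\{-1,1\}$, let $y^\theta$ be a type of $j$ that fixes $s_b$ at $\theta$ up to $\delta$, and suppose these two types agree to order $\ell-1$. Then there are types $t^\theta$ of $i$, both with utility $c$, that agree to order $\ell$ and fix $s_a$ at $\theta$ up to $2\delta+4\eta$.
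\end{claim}

\begin{proof}
Add three types for each $\theta$. Type $t^\theta$ has utility $c$ and assigns probability $1/3$ to each of $y^\theta$, $p^\theta$, and $q^\theta$. Types $p^\theta$ and $q^\theta$ of agent $j$ have utilities $m_a-\eta m_b$ and $-m_a+\eta m_b$, and both are certain of $t^\theta$. Induction on the order shows that the two versions of each new type agree to order $\ell$.

Fix $\theta$. Let $H$ and $L$ be the supremum and infimum of $m_a$ over all reports of $j$ when $t^\theta$ reports truthfully. We bound the payoff of $t^\theta$ against each of the three types.
\begin{itemize}
\item Against $p^\theta$, the goal gives $m_b=-1$, and the incentive constraint of $p^\theta$ gives $m_a\ge H-2\eta$. Hence $c=-m_a\le-H+2\eta$.
\item Against $q^\theta$, we similarly have $m_b=1$ and $c=m_a\le L+2\eta$.
\item Against $y^\theta$, let $m_a^*$ be the value of $m_a$. Since $|c-\theta m_a^*|\le\E|s_b-\theta|=1-\theta m_b\le\delta$, we have $c\le\theta m_a^*+\delta$.
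\end{itemize}
If $t^\theta$ instead reports the utility $\theta m_a$, then $s_a=\theta$ with certainty and $c=\theta m_b$. Her three payoffs are then $-\theta$, $\theta$, and at least $1-\delta$. Her incentive constraint therefore implies
\[
\theta m_a^*-(H-L)\ge1-2\delta-4\eta .
\]
Against any report of $j$, the value of $\theta m_a$ is at least the left-hand side.
\end{proof}

For $K=1$, the outcomes are all lotteries over four alternatives, described by three moments. The domain $\R^3$ then contains all expected-utility preferences.

\begin{proposition}[Three distinct classes]\label{prop:rights}
Consider Example~\ref{ex:rights} with $K=1$ and $U_1=\R^3$.
\begin{enumerate}
\item[(a)] If $U_2$ is the open set of utilities with an unconditional strict preference over $s_0$, then $F$ is implementable at depth one but not at depth zero.
\item[(b)] If $U_2=\R^3$, then $F$ is not implementable at any finite depth, although every equilibrium of the natural mechanism meets it.
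\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\eta<1/8$. We apply Claim~\ref{cl:lock} with $\ell=0$ and $\delta=0$, starting from types with utilities $\pm m_b$.

(a) In the natural mechanism, agent~2 has a dominant message, and agent~1 can best respond using her first-order belief. For a rule of depth zero, the claim gives two types of agent~1 that make the same report, one of which guarantees $m_1>0$ and the other $m_1<0$. This is impossible.

(b) Otherwise, Theorem~\ref{thm:main} provides an additive rule of depth one. Applying the claim to each agent gives types $t_i^\theta$, all with utility $c_1$, that fix their own sign at $\theta$ up to $4\eta$. Let $c(\theta,\theta')$ be the value of $c_1$ at the profile $(t_1^\theta,t_2^{\theta'})$. Each sign misses its target with probability at most $2\eta$, so
\[
\theta\theta'\,c(\theta,\theta')\ge1-8\eta>0 .
\]
But additivity requires $c(1,1)+c(-1,-1)=c(1,-1)+c(-1,1)$. The left-hand side is positive and the right-hand side is negative.
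\end{proof}

Thus even a minimal guarantee of personal choice can require unbounded depth, whatever mechanism is used. By Corollary~\ref{cor:approx}, mechanisms of bounded depth cannot approximate it arbitrarily well either.

Lastly, we drop openness. The symmetry behind Theorem~\ref{thm:main} fails when one agent is known not to care about an interaction that matters to the other.

\begin{proposition}[Every order can matter]\label{prop:strict}
In Example~\ref{ex:rights}, let $U_i$ be the linear space of utilities that put weight zero on $c_\ell$ whenever $s_\ell$ belongs to the other agent. Then $F$ is implementable at depth $K$ but not at depth $K-1$.
\end{proposition}

\begin{proof}
In the natural mechanism, $s_\ell$ enters its owner's payoff only through a term $s_\ell(\alpha_\ell+\omega_\ell s_{\ell-1})$, where the second summand is absent for $\ell=0$. Let her choose $s_\ell=1$ if and only if $\alpha_\ell+\omega_\ell\,\E\,s_{\ell-1}\ge0$. By induction, this choice depends on $\ell$ orders of belief. These choices form a solution of depth $K$ that implements $F$.

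Suppose there is a rule of depth $K-1$. Start from types with utilities $\pm m_0$, and apply Claim~\ref{cl:lock} successively to $s_1,\dots,s_K$. At stage $\ell$ we obtain two types that agree to order $\ell-1$ and fix $s_\ell$ at opposite values up to $4\eta(2^\ell-1)$. Choose $\eta$ with $4\eta(2^K-1)<1$. The two types at stage $K$ make the same report, yet one guarantees $m_K>0$ and the other $m_K<0$, a contradiction.
\end{proof}

\end{document}
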